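\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Strichartz estimates over fractal time]{Necessary and sufficient conditions for\\ Strichartz estimates over fractal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the measures $\mu$ on the time axis for which $e^{it(-\Delta)^{\gamma/2}}$ maps $H^s$ or $\dot H^s$ to $L^q_t(\mathrm d\mu;L^r_x)$. The result covers all $0<q\le\infty$, $2\le r\le\infty$ and $s\in\R$, and gives the operator norm up to constants independent of $\mu$. We do the same for data at a single dyadic frequency. It follows that the Assouad and Frostman conditions of Lee, Lee and Roncal are necessary, and that the endpoint they excluded fails, with an exact logarithmic loss on Ahlfors regular sets. We also identify the compact sets of times on which a solution can fail to be in $L^r$. For instance, the Schr\"odinger evolution of a generic $f\in L^2(\R^2)$ is unbounded at every time.
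\end{abstract}

\maketitle

\section{Introduction}

Let $\gamma>0$. The fractional Schr\"odinger equation $i\partial_tu+(-\Delta)^{\gamma/2}u=0$ with data $f$ is solved by
\[
U_tf(x)=(2\pi)^{-d}\int_{\R^d}e^{i(x\cdot\xi+t|\xi|^\gamma)}\widehat f(\xi)\rd\xi .
\]
We include the wave case $\gamma=1$, in which we take $d\ge2$. For $2\le r\le\infty$, put
\[
\sigma=\begin{cases}d/2,&\gamma\ne1,\\ (d-1)/2,&\gamma=1,\end{cases}
\qquad \beta=\sigma\Big(1-\frac2r\Big),\qquad s_\gamma(q,r)=\frac d2-\frac dr-\frac\gamma q .
\]
The classical Strichartz estimate says that $U_t$ maps $\dot H^{s_\gamma(q,r)}$ to $L^q_tL^r_x$ when $q\ge2$, $r<\infty$ and $2/q\le\beta$; see Keel and Tao \cite{KT}. The boundary $r=\infty$ is more delicate. It was settled through the works \cite{MS,FW,GLNY,CGZ}, and the last of these lists all valid exponents for Lebesgue measure in time.

Lee, Lee and Roncal \cite{LLR} studied these estimates over fractal sets of times. Fix a nonnegative $\psi\in C_c^\infty((1/2,2))$ with $\sum_{j\in\Z}\psi(2^{-j}\,\cdot)=1$ on $(0,\infty)$, and let $P_j=\psi(2^{-j}|D|)$. For nonempty $E\subset\R$, let $E(\delta)$ be its $\delta$-neighborhood and $N(E,\delta)$ its covering number by intervals of length $\delta$. Set
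\[
[E;\delta]_\alpha=\sup_{|I|\ge\delta}\Big(\frac\delta{|I|}\Big)^\alpha N(E\cap I,\delta),\qquad [E]_\alpha=\sup_{\delta>0}\,[E;\delta]_\alpha .
\]
The second quantity is the $\alpha$-Assouad characteristic. For $\gamma\ne1$, the main estimate of \cite{LLR} is
\begin{equation}\label{llr}
\|U_tP_jf\|_{L^q_t(E(2^{-\gamma j});L^r_x)}\le C[E]_\alpha^{1/q}\,2^{js_\gamma(q,r)}\|f\|_2 ,
\end{equation}
for $\alpha\in(0,1]$, $q\ge2$, $2\alpha/q\le\beta$ and $(d/\alpha,q,r)\ne(2,2,\infty)$. That paper also proves estimates in $L^q_t(\mathrm d\mu;L^r_x)$ for Sobolev data under the Frostman condition $\mu(I)\le C|I|^\alpha$, and indicates the changes needed for $\gamma=1$. Sharpness of the admissible range is shown there by means of particular Cantor sets.

For the wave equation with $q=r<\infty$, Beltran, Roos, Rutar and Seeger \cite{BRRS} had found the critical regularity for every $E\subset[1,2]$, up to a factor $2^{\varepsilon j}$; see also \cite{AHRS}. More recently, Feng, Lee and Lee \cite{FLL} treated orthonormal families and some estimates with $r=\infty$, again under the Frostman condition.

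In this paper we make no assumption on the set or the measure, and we determine the norm for all exponents. The restriction $r\ge2$ is no loss, as one sees by adding many distant translates of one function.

\subsection{Frequency-localized estimates}
A \emph{measure} will be a nonzero, locally finite, positive Borel measure on $\R$. Intervals $I$ are bounded and have positive length. A \emph{kernel} is a continuous nonincreasing function $k:(0,\infty)\to(0,\infty)$, extended by $k(0)=k(0+)\le\infty$. We write
\[
M_k\mu(t)=\sup_{I\ni t}k(|I|)\mu(I),\qquad k*\mu(t)=\int k(|t-t'|)\rd\mu(t'),
\]
and $\cE(\mu)=\int k*\mu\rd\mu$. For $q<2$ let $p=q/(2-q)$. Define
\begin{equation}\label{A}
\cA_{q,r}(\mu,k)=
\begin{cases}
\sup_I\,\mu(I)^{1/q}k(|I|)^{1/2},& q\ge2,\ (q,r)\ne(2,\infty),\\[2pt]
\sup_I\,\big(\cE(\mu|_I)/\mu(I)\big)^{1/2},& q=2,\ r=\infty,\\[2pt]
\|M_k\mu\|_{L^p(\mathrm d\mu)}^{1/2},& q<2,\ r<\infty,\\[2pt]
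\|k*\mu\|_{L^p(\mathrm d\mu)}^{1/2},& q<2,\ r=\infty,
\end{cases}
\end{equation}
where the suprema are over intervals with $\mu(I)>0$.

\begin{thm}\label{thm-loc}
Let $0<q\le\infty$, $2\le r\le\infty$, and $k_j(\rho)=2^{jd(1-2/r)}(1+2^{\gamma j}\rho)^{-\beta}$. For every measure $\mu$ and every $j\in\Z$,
\[
\|U_tP_j\|_{L^2\to L^q_t(\mathrm d\mu;L^r_x)}\sim\cA_{q,r}(\mu,k_j).
\]
The implicit constants are independent of $\mu$ and $j$, and both sides may be infinite.
\end{thm}

Taking $\mathrm d\mu=\one_{E(2^{-\gamma j})}\mathrm dt$ gives the norm in \eqref{llr} for every set. We record two cases. Recall that a compact set is \emph{$\alpha$-regular} if it is the support of a measure $\nu$ with $\nu((t-\rho,t+\rho))\sim\rho^\alpha$ for $t$ in the set and $0<\rho\le1$. We then call $\nu$ $\alpha$-regular too.

\begin{cor}\label{cor-set}
Let $\cC_j(E)$ be the norm of $U_tP_j:L^2\to L^q_t(E(2^{-\gamma j});L^r_x)$.

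\textup{(i)} Let $2\le q<\infty$, $(q,r)\ne(2,\infty)$ and $\alpha=q\beta/2$. Then, uniformly in $E$ and $j$,
\[
\cC_j(E)\sim2^{js_\gamma(q,r)}[E;2^{-\gamma j}]_\alpha^{1/q}.
\]
In particular, $\sup_{j\in\Z}2^{-js_\gamma(q,r)}\cC_j(E)<\infty$ if and only if $[E]_\alpha<\infty$.

\textup{(ii)} Let $(q,r)=(2,\infty)$, $\sigma\le1$, and let $E$ be $\sigma$-regular. Then
$\cC_j(E)\sim\sqrt j\,2^{js_\gamma(2,\infty)}$ for $j\ge1$, with constants depending on $E$.
\end{cor}

Part (i) gives a converse to \eqref{llr} and the exact loss when its hypothesis fails. For $\gamma=1$ and $q=r$ it removes the factor $2^{\varepsilon j}$ from the Strichartz estimate of \cite{BRRS}. Part (ii) shows that \eqref{llr} is false at the excluded triple $(d/\alpha,q,r)=(2,2,\infty)$, for every $\alpha$-regular set.

\subsection{Estimates for Sobolev data}
Let $\cD$ be the space of $f\in L^2$ whose Fourier transform has compact support in $\R^d\setminus\{0\}$. For $X=H^s$ or $X=\dot H^s$, consider
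\begin{equation}\label{str}
\|U_tf\|_{L^q_t(\mathrm d\mu;L^r_x)}\le C\|f\|_X,\qquad f\in\cD .
\end{equation}
Put
\[
a=\frac2\gamma\Big(\frac d2-\frac dr-s\Big),\qquad b=\min\Big\{\sigma,\frac d\gamma\Big\}\Big(1-\frac2r\Big).
\]
We call $(r,s)$ \emph{allowed for $H^s$} if $a\le\beta$, with strict inequality when $(\gamma,r)=(1,\infty)$. We call it \emph{allowed for $\dot H^s$} if in addition $a\ge0$, with strict inequality when $r=\infty$. The kernel of $\dot H^s$ is $k(\rho)=\rho^{-a}$. The kernel of $H^s$ is
\[
k(\rho)=\begin{cases}
\rho^{-b},&\rho\ge1,\\
\rho^{-\max\{a,0\}},&\rho<1,\ (r,a)\ne(\infty,0),\\
\log(e/\rho),&\rho<1,\ (r,a)=(\infty,0).
\end{cases}
\]

\begin{thm}\label{thm-sob}
Let $0<q\le\infty$, $2\le r\le\infty$, $s\in\R$, and let $\mu$ be any measure.

\textup{(i)} If $(r,s)$ is not allowed for $X$, then \eqref{str} fails.

\textup{(ii)} If $(r,s)$ is allowed for $X$ and $k$ is the kernel of $X$, then the best constant in \eqref{str} is comparable to $\cA_{q,r}(\mu,k)$, uniformly in $\mu$.
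\end{thm}

The regularity used in \cite{LLR} corresponds to $a=2\alpha/q$. For $X=\dot H^s$ the first line of \eqref{A} then equals $\sup_I(\mu(I)|I|^{-\alpha})^{1/q}$. So for $2\le q<\infty$ the Frostman condition is necessary, and the condition $2\alpha/q\le\beta$ is necessary for each individual measure.

The case $r=\infty$ behaves differently. If $\mu$ is $\alpha$-regular, $q\le2$ and $(r,s)$ is allowed, then the $H^s$ estimate holds exactly for $a\le\alpha$ when $r<\infty$, and exactly for $a<\alpha$ when $r=\infty$. Theorems 1.3 and 1.4 of \cite{LLR} formally permit $r=\infty$, but their proof uses the Littlewood--Paley inequality, and \cite{FLL} quotes the latter for finite $r$. Theorem \ref{thm-sob} shows that at $r=\infty$ they are true for $2<q<\infty$, and that $q=2$ and $q=\infty$ must be excluded.

\subsection{Singular times}
Dispersive focusing can make a solution unbounded at a prescribed time; see, for example, \cite{BPSS}. Our lower bounds hold pointwise in $t$, so they show how large the set of such times can be.

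\begin{thm}\label{thm-sing}
Let $(r,s)$ be allowed for $H^s$, with $a>0$. Let $E\subset\R$ be a countable union of compact sets. The following are equivalent.

\textup{(i)} Some $f\in H^s$ satisfies $U_tf\notin L^r$ for every $t\in E$.

\textup{(ii)} All $f$ in a dense $G_\delta$ subset of $H^s$ have this property.

\textup{(iii)} If $r<\infty$, the $a$-dimensional Hausdorff measure of $E$ is zero. If $r=\infty$, the Riesz $a$-capacity of $E$ is zero, that is, $\iint|t-t'|^{-a}\rd\mu\rd\mu=\infty$ for every measure with compact support in $E$.
\end{thm}

Since $\R$ has $1$-capacity zero, for $d\ge2$ and $\gamma\ne1$ a generic $f\in H^{(d-\gamma)/2}$ has $U_tf\notin L^\infty$ for \emph{every} $t\in\R$. This strengthens the failure of the $L^2_tL^\infty_x$ estimate proved in \cite{MS,GLNY,CGZ}.

The upper bounds are obtained by parametrizing time by the distribution function of $\mu$, which makes the theorem of Keel and Tao directly applicable. The main work is in the lower bounds, where we construct solutions whose $L^r$ norm exceeds a prescribed function at all times.

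Several ingredients are borrowed. The conditions in \eqref{A} for $r=\infty$ come from the theory of trace inequalities for potentials, due to Adams \cite{Ad} for $q>2$, Kerman and Sawyer \cite{KS} for $q=2$, and Cascante, Ortega and Verbitsky \cite{COV} for $q<2$. So do the change of measure and the dyadic test sequences that we use for $q<2$. Evaluating a solution along a moving point is the idea of Montgomery-Smith \cite{MS}, who used Brownian motion; see also \cite{Tao,GLNY}, and \cite{Ga} for a deterministic example for the wave equation. Our path is deterministic, and is chosen as in the classical alignment of phases in a lacunary series.

\subsubsection*{Organization}
Section \ref{sec-up} contains the reductions and the upper bounds. Section \ref{sec-low} contains the lower bounds, and Section \ref{sec-sing} the proof of Theorem \ref{thm-sing}.

\subsubsection*{Notation}
Unless stated otherwise, implicit constants depend only on $d,\gamma,q,r,s$ and $\psi$. The letter $\ell$ denotes an element of $2^\Z$. A \emph{grid} is a family of intervals $[t,t+\ell)$ such that those of each length $\ell$ partition $\R$, and each lies in one of twice its length.

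\section{Homogeneous estimates}\label{sec-up}

\subsection{Proof of Theorems \ref{thm-loc} and \ref{thm-sob}}
Let $m$ be one of the multipliers
\[
\psi(|\xi|),\qquad|\xi|^{-s},\qquad(1+|\xi|^2)^{-s/2},
\]
and let $k$ be, respectively, $k_0$, the kernel of $\dot H^s$, or the kernel of $H^s$. We write $m(\rho)$ for the value of $m$ on $|\xi|=\rho$. Except in Section \ref{sec-excl}, we assume that $(r,s)$ is allowed. Put
\[
\cN f(t)=\|U_tm(D)f\|_{L^r_x},
\]
and let $\cC$ be the best constant in $\|\cN f\|_{L^q(\mathrm d\mu)}\le\cC\|f\|_2$, $f\in\cD$.

\begin{prop}\label{prop-up}
We have $\cC\lesssim\cA_{q,r}(\mu,k)$.
\end{prop}

\begin{prop}\label{prop-low}
We have $\cC\gtrsim\cA_{q,r}(\mu,k)$.
\end{prop}

These give Theorem \ref{thm-sob}(ii), and Theorem \ref{thm-loc} for $j=0$. For general $j$, let $\mu_j$ be the image of $\mu$ under $t\mapsto2^{\gamma j}t$. By scaling, each side of the equivalence for $(j,\mu)$ is $2^{jd(1/2-1/r)}$ times the same side for $(0,\mu_j)$. Theorem \ref{thm-sob}(i) is proved in Section \ref{sec-excl}.

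\begin{proof}[Proof of Corollary \ref{cor-set}]
Let $\delta=2^{-\gamma j}$ and $\mathrm d\mu=\one_{E(\delta)}\mathrm dt$. For every interval $I$,
\[
\mu(I)\lesssim\delta N(E\cap I(\delta),\delta),\qquad\delta N(E\cap I,\delta)\lesssim\mu(I(\delta)).
\]
Hence $\sup_I\mu(I)(1+|I|/\delta)^{-\alpha}\sim\delta[E;\delta]_\alpha$. This gives (i), since comparable values of $\delta$ give comparable values of $[E;\delta]_\alpha$.

In (ii), $\mu((t-\rho,t+\rho))\sim\delta(\rho/\delta)^\sigma$ for $t\in E(\delta)$ and $\delta\le\rho\le1$, and $\mu(\R)\sim\delta^{1-\sigma}$. Summing over dyadic $\rho$ gives $k_j*\mu\sim j2^{jd}\delta$ on $E(\delta)$. So $\cE(\mu|_I)\lesssim j2^{jd}\delta\,\mu(I)$, and the two sides are comparable when $I\supset E(\delta)$.
\end{proof}

We collect some facts about $k$. For the Sobolev multipliers,
\begin{equation}\label{mk}
m(2^j)^2k_j(\rho)\sim2^{\gamma aj}(1+2^{\gamma j}\rho)^{-\beta},
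\end{equation}
except that for $H^s$ and $j<0$ the factor $2^{\gamma aj}$ is replaced by $2^{jd(1-2/r)}$. For $m=\psi$ we have $m(1)=1$ and $m(2^j)=0$ for $j\ne0$. Thus in all cases
\begin{equation}\label{sup}
\sup_jm(2^j)^2k_j\lesssim k,\quad\text{and the two sides are comparable if }r<\infty .
\end{equation}
When $r=\infty$, define
\[
\lambda_\ell=\ell^{-\sigma}\one_{\ell\ge1},\qquad\lambda_\ell=\ell^{-a},\qquad\lambda_\ell=\ell^{-a}\one_{\ell<1}+\ell^{-b}\one_{\ell\ge1}
\]
for the three multipliers, respectively, and write $\lambda_I=\lambda_{|I|}$. Then
\begin{equation}\label{lam}
k(\rho)\sim\sum_{\ell\ge\rho}\lambda_\ell\quad(\rho\ge0),\qquad\lambda_\ell\lesssim\lambda_{8\ell}.
\end{equation}
Two points at distance at most $\ell$ lie in equal or adjacent grid intervals of length $\ell$. So, for any grid and any measure $\nu$,
\begin{equation}\label{adj}
(\nu\times\nu)\{|t-t'|\le\ell\}\le3\sum_{|I|=\ell}\nu(I)^2 .
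\end{equation}

\subsection{Proof of Proposition \ref{prop-up}}
Assume that $\cA=\cA_{q,r}(\mu,k)$ is finite. We begin with the change of time variable.

\begin{lem}\label{lem-time}
There are a connected open set $\Omega\subset\R$ and a nondecreasing map $\theta:\Omega\to\R$ that carries Lebesgue measure to $\mu$. If $k$ is any kernel, $q<\infty$, and $B=\sup_I\mu(I)^{1/q}k(|I|)^{1/2}$, then
\[
k(|\theta(u)-\theta(v)|)\le B^2|u-v|^{-2/q},\qquad u\ne v .
\]
\end{lem}

\begin{proof}
Let $F$ satisfy $F(t')-F(t)=\mu((t,t'])$ for $t<t'$. Put $\Omega=(F(-\infty),F(\infty))$ and $\theta(u)=\min\{t:F(t)\ge u\}$. Then $\theta(u)\le t$ if and only if $u\le F(t)$, which proves the first assertion. For $u<v$, monotonicity gives $v-u\le\mu([\theta(u),\theta(v)])$. Apply the definition of $B$ to intervals shrinking to $[\theta(u),\theta(v)]$.
\end{proof}

We use the standard dispersive estimate. For $\varphi$ in a bounded set of smooth functions supported in $\{1/2\le|\xi|\le2\}$,
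\begin{equation}\label{disp}
\Big|\int e^{i(x\cdot\xi+t|\xi|^\gamma)}\varphi(2^{-j}\xi)\rd\xi\Big|\lesssim2^{jd}(1+2^{\gamma j}|t|)^{-\sigma}.
\end{equation}
By integration by parts, $\sigma$ may be replaced by $\sigma+1$ unless $|x|\sim2^{(\gamma-1)j}|t|$.

\subsubsection{The case $q\ge2$, $r<\infty$}
We first show that
\begin{equation}\label{one}
\|U_tP_jf\|_{L^q_t(\mathrm d\mu;L^r_x)}\lesssim B\|f\|_2,\qquad B=\cA_{q,r}(\mu,k_j).
\end{equation}
For $r=2$ or $q=\infty$ this follows from Plancherel's theorem and Bernstein's inequality. Otherwise we use \cite[Theorem 1.2]{KT}, in the following form. Suppose that operators $S(u)$, $u\in\R$, satisfy
\[
\|S(u)\|_{2\to2}\le1,\qquad\|S(u)S(v)^*\|_{1\to\infty}\le A|u-v|^{-\sigma'} .
\]
If $q\ge2$, $2<r<\infty$ and $1/q=\sigma'(1/2-1/r)$, then $\|S(u)f\|_{L^q_uL^r_x}\lesssim A^{1/2-1/r}\|f\|_2$. The dependence on $A$ follows by rescaling $u$.

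Take $S(u)=U_{\theta(u)}P_j$ on $\Omega$, and $S(u)=0$ elsewhere. Put $\vartheta=1-2/r$. By \eqref{disp} and Lemma \ref{lem-time},
\[
\|S(u)S(v)^*\|_{1\to\infty}\lesssim k_j(|\theta(u)-\theta(v)|)^{1/\vartheta}\le B^{2/\vartheta}|u-v|^{-2/(q\vartheta)}.
\]
The theorem with $\sigma'=2/(q\vartheta)$ gives \eqref{one}, and this settles the case $m=\psi$.

For the Sobolev multipliers, let $f_j$ be the part of $f$ with frequencies in $2^{j-1}\le|\xi|\le2^{j+1}$. The Littlewood--Paley and Minkowski inequalities, \eqref{one} and \eqref{sup} give
\[
\|\cN f\|_{L^q(\mathrm d\mu)}^2\lesssim\sum_jm(2^j)^2\cA_{q,r}(\mu,k_j)^2\|f_j\|_2^2\lesssim\cA^2\|f\|_2^2 .
\]

\subsubsection{The case $q\ge2$, $r=\infty$}

\begin{lem}\label{lem-en}
If $r=\infty$, then $\int\cN f\rd\nu\lesssim\cE(\nu)^{1/2}\|f\|_2$ for all finite measures $\nu$ and all $f\in\cD$.
\end{lem}

\begin{proof}
Let $K_j(t,x)=\int e^{i(x\cdot\xi+t|\xi|^\gamma)}m(\xi)^2\psi(2^{-j}|\xi|)\rd\xi$. We claim that
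\begin{equation}\label{ker}
\sum_j|K_j(t,x)|\lesssim k(|t|).
\end{equation}
For $m=\psi$ this is \eqref{disp}. For the Sobolev multipliers, the terms with $2^{\gamma j}|t|\le1$ contribute at most a multiple of $\sum_{2^{\gamma j}|t|\le1}2^{jd}m(2^j)^2\lesssim k(|t|)$. Each remaining term is $O(k(|t|))$, by \eqref{disp} and \eqref{sup}. If $\gamma\ne1$, all but $O(1)$ of them have the additional factor $(2^{\gamma j}|t|)^{-1}$, which is summable (compare \cite{KPV}). If $\gamma=1$, then $a<\sigma<d$, and the bounds in \eqref{mk} form geometric series with sum $O(k(|t|))$. This proves \eqref{ker}.

Choose Borel functions $x(t)$ and $\zeta(t)$, with $|\zeta|=1$, such that
\[
\zeta(t)\,U_tm(D)f(x(t))\ge\tfrac12\cN f(t).
\]
Choose $J$ so that $\sum_{|j|\le J}\psi(2^{-j}|\xi|)=1$ on the support of $\widehat f$. Integrating in $\nu$ and applying the Cauchy--Schwarz inequality in $\xi$, we get
\[
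\Big(\int\cN f\rd\nu\Big)^2\lesssim\|f\|_2^2\iint\sum_{|j|\le J}|K_j(t-t',x(t)-x(t'))|\rd\nu(t)\rd\nu(t').
\]
Now apply \eqref{ker}.
\end{proof}

By duality it remains to show that $\cE(g\mu)\lesssim\cA^2\|g\|_{L^{q'}(\mathrm d\mu)}^2$ for bounded $g\ge0$ with compact support. For $q=\infty$ this holds because $\cA^2=k(0)$. For $2<q<\infty$, Lemma \ref{lem-time} and the Hardy--Littlewood--Sobolev inequality give
\[
\cE(g\mu)\le\cA^2\iint_{\Omega\times\Omega}\frac{g(\theta(u))g(\theta(v))}{|u-v|^{2/q}}\rd u\rd v\lesssim\cA^2\|g\|_{L^{q'}(\mathrm d\mu)}^2 .
\]

For $q=2$, fix a grid. The dyadic Carleson embedding theorem (see \cite{NTV}) states that if $\omega_I\ge0$ and $\sum_{I\subset J}\omega_I\le B\mu(J)$ for all grid intervals $J$, then
\[
\sum_I\omega_I\Big(\frac1{\mu(I)}\int_Ig\rd\mu\Big)^2\lesssim B\int g^2\rd\mu .
\]
We take $\omega_I=\lambda_I\mu(I)^2$. By \eqref{lam}, $\sum_{I\subset J}\omega_I\lesssim\cE(\mu|_J)\le\cA^2\mu(J)$. Hence \eqref{lam} and \eqref{adj} give
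\[
\cE(g\mu)\lesssim\sum_I\lambda_I\Big(\int_Ig\rd\mu\Big)^2\lesssim\cA^2\int g^2\rd\mu .
\]

\subsubsection{The case $q<2$}
Let $V=M_k\mu$ if $r<\infty$, and $V=k*\mu$ if $r=\infty$. Then $0<V<\infty$ almost everywhere with respect to $\mu$. We claim that
\begin{equation}\label{wt}
\int(\cN f)^2V^{-1}\rd\mu\lesssim\|f\|_2^2 .
\end{equation}
If $r<\infty$, the measure $\nu=V^{-1}\mu$ satisfies $k(|I|)\nu(I)\le1$ for all $I$, because $V\ge k(|I|)\mu(I)$ on $I$. So \eqref{wt} is the case $q=2$ for $\nu$. If $r=\infty$, then $2g(t)g(t')\le g(t)^2+g(t')^2$ gives $\cE(g\mu)\le\int g^2V\rd\mu$, and \eqref{wt} follows from Lemma \ref{lem-en} by duality. Finally, H\"older's inequality gives
\[
\|\cN f\|_{L^q(\mathrm d\mu)}\le\|V\|_{L^p(\mathrm d\mu)}^{1/2}\Big(\int(\cN f)^2V^{-1}\rd\mu\Big)^{1/2}\lesssim\cA\|f\|_2 .
\]
This completes the proof of Proposition \ref{prop-up}.

\section{Necessity of the conditions}\label{sec-low}

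The lower bounds come from the next proposition, in which no measure appears.

\begin{prop}\label{prop-env}
Let $(c_I)$ be nonnegative numbers indexed by a finite list of intervals, and let $\|c\|^2=\sum c_I^2$. If $r=\infty$, assume that the intervals are distinct members of one grid. Put
\[
G=\max_Ic_Ik(|I|)^{1/2}\one_I\quad(r<\infty),\qquad G=\sum_Ic_I\lambda_I^{1/2}\one_I\quad(r=\infty).
\]
Then there is $f\in\cD$ with $\|f\|_2\lesssim\|c\|$ and $\cN f(t)\ge G(t)$ for all $t\in\R$.
\end{prop}

\subsection{Proof of Proposition \ref{prop-low}}
Assume Proposition \ref{prop-env} for now. It gives
\begin{equation}\label{test}
\|G\|_{L^q(\mathrm d\mu)}\lesssim\cC\|c\| .
\end{equation}
For $q<2$ we will use the identities $2p/q=p+1$ and $1/q-1/2=1/(2p)$.

\subsubsection{The case $r<\infty$}
For $q\ge2$, apply \eqref{test} to a single interval.

Let $q<2$. Let $\cF$ be a finite family of open intervals of positive measure, and put $V=\max_{I\in\cF}k(|I|)\mu(I)\one_I$. The set $\Omega_n=\{V\ge2^n\}$ is the union of those $I\in\cF$ with $k(|I|)\mu(I)\ge2^n$. Choose a minimal subfamily $\cF_n$ of these intervals covering $\Omega_n$; it covers each point at most twice. We use only those $n$ for which $2^{n+1}$ exceeds the least positive value of $V$. For $I\in\cF_n$ put
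\[
c_{n,I}=2^{np/q}k(|I|)^{-1/2},\qquad\text{so that}\quad c_{n,I}^2\le2^{np}\mu(I).
\]
Then $G\ge(V/2)^{p/q}$ and $\|c\|^2\le2\sum_n2^{np}\mu(\Omega_n)\lesssim\int V^p\rd\mu$. So \eqref{test} yields $\|V\|_{L^p(\mathrm d\mu)}^{1/2}\lesssim\cC$. As $\cF$ exhausts the open intervals of positive measure with rational endpoints, $V$ increases to $M_k\mu$, by continuity of $k$. Monotone convergence finishes this case.

\subsubsection{The case $r=\infty$}
Let $q>2$ and $\mu(I)>0$. There is a grid interval $J$ with $|I|\le|J|<2|I|$ and $\mu(J)\ge\mu(I)/2$. Take $c_{J'}=\lambda_{J'}^{1/2}$ for finitely many grid intervals $J'\supset J$. Then \eqref{test} gives $\mu(J)^{1/q}(\sum\lambda_{J'})^{1/2}\lesssim\cC$. Letting the family grow and using \eqref{lam}, we obtain $\mu(I)^{1/q}k(|I|)^{1/2}\lesssim\cC$.

Let $q<2$. If $x_1,\dots,x_n>0$ have partial sums $S_i$, with $S_0=0$, and if $y>0$, then $S_i^y-S_{i-1}^y\sim x_iS_i^{y-1}$. Therefore
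\begin{equation}\label{parts}
\sum_ix_iS_i^{y-1}\sim S_n^y ,
\end{equation}
with constants depending only on $y$. Let $\cF$ be a finite family of grid intervals with $\lambda_I\mu(I)>0$, and put
\[
V=\sum_{I\in\cF}\lambda_I\mu(I)\one_I,\qquad V_I=\sum_{J\in\cF,\,J\supset I}\lambda_J\mu(J),\qquad c_I=\lambda_I^{1/2}\mu(I)V_I^{(p-1)/2}.
\]
Apply \eqref{parts} along the intervals containing a given point, with $y=(p+1)/2$ and with $y=p$. This gives
\[
G\sim V^{p/q},\qquad\|c\|^2=\int\sum_{I\in\cF}\lambda_I\mu(I)V_I^{p-1}\one_I\rd\mu\sim\int V^p\rd\mu .
\]
By \eqref{test} and monotone convergence, for every grid,
\begin{equation}\label{dy}
\Big\|\sum_I\lambda_I\mu(I)\one_I\Big\|_{L^p(\mathrm d\mu)}^{1/2}\lesssim\cC .
\end{equation}
Now use the two grids $\{2^n([0,1)+i)\}$ and $\{2^n([0,1)+i+(-1)^n/3)\}$, $n,i\in\Z$. The endpoints of their intervals of length $8\ell$ are $8\ell/3$-separated. So $[t-\ell,t+\ell]$ lies in an interval of length $8\ell$ from one of them. By \eqref{lam},
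\[
k*\mu(t)\lesssim\sum_\ell\lambda_{8\ell}\,\mu([t-\ell,t+\ell]),
\]
and the right side is at most the sum of the two functions in \eqref{dy}. Hence $\|k*\mu\|_{L^p(\mathrm d\mu)}^{1/2}\lesssim\cC$.

Finally, let $q=2$. By the Cauchy--Schwarz inequality, the estimate with $q=1$ holds for $\mu|_I$ with constant $\mu(I)^{1/2}\cC$. The case $q=p=1$ just proved gives $\cE(\mu|_I)\lesssim\mu(I)\cC^2$. This completes the proof of Proposition \ref{prop-low}.

\subsection{Proof of Proposition \ref{prop-env}: finite $r$}
The first lemma combines solutions, and holds for all $r$.

\begin{lem}\label{lem-max}
Let $f_1,\dots,f_n\in\cD$, and let $G_i\ge0$ be compactly supported step functions with $\cN f_i\ge G_i$. Then there is $f\in\cD$ with $\|f\|_2^2\le8\sum\|f_i\|_2^2$ and $\cN f\ge\max_iG_i$.
\end{lem}

\begin{proof}
Let $T$ be a compact set containing the supports of the $G_i$. The map $t\mapsto U_tm(D)f_i$ is continuous into $L^r$, and into $C_0$ if $r=\infty$. So for $\varepsilon>0$ there is a ball $B$ with $\|U_tm(D)f_i\|_{L^r(\R^d\setminus B)}\le\varepsilon$ for all $i$ and all $t\in T$. Put $f=2\sum f_i(\cdot-y_i)$, with the $y_i$ so far apart that the balls $B+y_i$ are disjoint and $\|f\|_2^2\le8\sum\|f_i\|_2^2$. Taking the norm over $B+y_i$ gives $\cN f\ge2(G_i-n\varepsilon)$ on $T$. Choose $2n\varepsilon$ smaller than every positive value of the $G_i$.
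\end{proof}

Write $\xi=(\xi_1,\xi')$ and
\[
\Phi_0(\xi)=|\xi|^\gamma-1-\gamma(\xi_1-1).
\]
The second lemma is the usual Knapp example. It holds for all $r$ and $s$.

\begin{lem}\label{lem-knapp}
For every interval $I$ and every $j\in\Z$ there is $f\in\cD$ with $\|f\|_2=1$ and $\cN f\gtrsim m(2^j)k_j(|I|)^{1/2}$ on $I$.
\end{lem}

\begin{proof}
By translation in time, we may suppose that $I$ is centered at $0$. Let $R=1+2^{\gamma j}|I|$, and let $\varepsilon$ be a small constant. Put
\[
\Theta=\{|\xi_1-1|\le\varepsilon R^{-1/2},\ |\xi'|\le\varepsilon R^{-1/2}\}
\]
if $\gamma\ne1$. If $\gamma=1$, replace the first condition by $|\xi_1-1|\le\varepsilon$. Then $|\Theta|\sim R^{-\sigma}$, and $|\Phi_0|\le C\varepsilon^2/R$ on $\Theta$. Let $\widehat f$ be the normalized indicator of $2^j\Theta$. After the substitution $\xi\to2^j\xi$, the phase equals
\[
(2^jx+\gamma2^{\gamma j}te_1)\cdot(\xi-e_1)+2^{\gamma j}t\,\Phi_0(\xi)
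\]
up to a term independent of $\xi$. For $t\in I$ this is at most $1$ in modulus on $\Theta$, for all $x$ in a box of measure comparable to $|2^j\Theta|^{-1}$. Hence $\cN f(t)\gtrsim m(2^j)|2^j\Theta|^{1/2-1/r}\sim m(2^j)k_j(|I|)^{1/2}$.
\end{proof}

For $r<\infty$, Lemma \ref{lem-knapp} and \eqref{sup} give $f_I$ with $\|f_I\|_2\lesssim c_I$ and $\cN f_I\ge c_Ik(|I|)^{1/2}\one_I$. Lemma \ref{lem-max} then proves Proposition \ref{prop-env}.

\subsection{Proof of Proposition \ref{prop-env}: $r=\infty$}
Here the contributions of different scales must add up at one point of space. By Lemma \ref{lem-max}, we may split $G$ into boundedly many parts. So we may assume that the lengths $\ell$ occurring in $G$ all satisfy $\ell<1$, or all satisfy $\ell\ge1$. If $m=\psi$ and $\ell<1$, then $G=0$. Otherwise $\lambda_\ell=\ell^{-\kappa}$ for some $\kappa\le\sigma$, and we are in one of three cases. In each we fix a phase $\Phi$ and an exponent $h$.
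\begin{itemize}
\item[(I)] $\ell<1$, and $m^2\sim|\xi|^{\gamma\kappa-d}$ for $|\xi|\ge1$. Put $\Phi=|\xi|^\gamma-1$ and $h=1/\gamma$.
\item[(II)] $\ell\ge1$, and $m^2\sim|\xi|^{\gamma\kappa-d}$ for $|\xi|\le1$. Put $\Phi=|\xi|^\gamma$ and $h=1/\gamma$.
\item[(III)] $\ell\ge1$, $\kappa=\sigma$, and $m\sim1$ near $e_1$. Put $\Phi=\Phi_0$ and $h=1/2$.
\end{itemize}
Case (I) covers the small scales for both Sobolev spaces. Case (II) covers the large scales for $\dot H^s$, and for $H^s$ when $\gamma>2$. Case (III) covers the rest.

Let $\varepsilon_0\in(0,1/2)$ be a sufficiently small constant. In case (I) put $\Gamma=(0,\infty)$ and $\tau_*=1+\tau$. In cases (II) and (III) put $\Gamma=(0,\varepsilon_0)$ and $\tau_*=\tau$. The next lemma lets us prescribe the solution on a line or a plane in space-time.

\begin{lem}\label{lem-trace}
\textup{(a)} Let $\kappa<1$. Suppose that $v\in L^2(\R)$ and $\widehat v$ has compact support in $\Gamma$. Then there is $f\in\cD$ with
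\[
\cN f(t)\ge|v(t)|,\qquad\|f\|_2^2\lesssim\int|\widehat v(\tau)|^2\tau_*^{1-\kappa}\rd\tau .
\]
\textup{(b)} Let $\kappa\ge1$. Suppose that $v\in L^2(\R^2)$ and $\widehat v$ has compact support in $\{(\tau,\eta):\tau\in\Gamma,\ |\eta|\le\varepsilon_0\tau_*^h\}$. Then there is $f\in\cD$ with
\[
\cN f(t)\ge\sup_z|v(t,z)|,\qquad\|f\|_2^2\lesssim\iint|\widehat v(\tau,\eta)|^2\tau_*^{1+h-\kappa}\rd\tau\rd\eta .
\]
\end{lem}

\begin{proof}
Let $\Pi=\Phi$ in (a), and $\Pi=(\Phi,L)$ in (b), where $L$ is an affine function chosen below. For a set $Z\subset\R^d$, let $W$ be the density of the image of $\one_Zm^2\mathrm d\xi$ under $\Pi$. Define
\[
\widehat f=\one_Z\,m\cdot(\widehat v/W)\circ\Pi .
\]
Then $\int|\widehat f|^2=\int|\widehat v|^2/W$, and $\int e^{iy\cdot\Pi(\xi)}m\widehat f\rd\xi$ is a fixed nonzero multiple of $v(y)$. Here $y=t$ or $y=(t,z)$. Since $y\cdot\Pi(\xi)-t|\xi|^\gamma$ is affine in $\xi$, this integral is, in modulus, a fixed multiple of a value of $U_tm(D)f$.

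It therefore suffices to check that, on the stated regions, $W\sim\tau_*^{\kappa-1}$ in (a) and $W\sim\tau_*^{\kappa-1-h}$ in (b). We use that the image of Lebesgue measure on $\R^n$ under $|\cdot|^2$ is $c_n\rho^{(n-2)/2}\mathrm d\rho$.

\emph{Cases \textup{(I)} and \textup{(II)}.} Take $Z=\R^d$, and note that $|\xi|^\gamma=\tau_*$. In (a), polar coordinates give $W\sim m^2\tau_*^{d/\gamma-1}\sim\tau_*^{\kappa-1}$. In (b) we have $d\ge2$, because $\sigma\ge\kappa\ge1$. Take $L=\xi_1$. Then $|\xi'|^2=\tau_*^{2/\gamma}-\eta^2\sim\tau_*^{2/\gamma}$, and so
\[
W\sim m^2|\xi'|^{d-3}\tau_*^{2/\gamma-1}\sim\tau_*^{\kappa-1-1/\gamma}.
\]

\emph{Case \textup{(III)}, $\gamma\ne1$, $d=1$.} Here $\kappa=1/2$. Let $Z=[1,1+\varepsilon_1]$, with $\varepsilon_1$ small and fixed before $\varepsilon_0$. On $Z$ we have $|\Phi|\sim(\xi-1)^2$ and $|\Phi'|\sim\xi-1$, so $W\sim|\tau|^{-1/2}$. If $\gamma<1$, then $\Phi\le0$ on $Z$, and we apply the construction to $\overline v$ in place of $v$.

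\emph{Case \textup{(III)}, $\gamma\ne1$, $d\ge2$.} Here $\kappa=d/2\ge1$. Take $Z=\R^d$ and $L=\xi_1-1$. Then
\[
|\xi'|^2=(1+\gamma\eta+\tau)^{2/\gamma}-(1+\eta)^2=2\tau/\gamma+O(\tau^2+\eta^2)\sim\tau ,
\]
and the $\tau$-derivative of this expression is comparable to $1$. Thus $\xi$ is near $e_1$, and $W\sim\tau^{(d-3)/2}=\tau^{\kappa-3/2}$.

\emph{Case \textup{(III)}, $\gamma=1$.} Take $Z=\{|\xi_1-1|\le\varepsilon_1\}$, and compute the density for fixed $\xi_1$. If $d=2$, then $\kappa=1/2$ and $\xi_2^2=2\xi_1\tau+\tau^2$, so $W\sim\tau^{-1/2}$. If $d\ge3$, then $\kappa\ge1$, and we take $L=\xi_2$. Then $\xi_3^2+\dots+\xi_d^2=2\xi_1\tau+\tau^2-\eta^2\sim\tau$, so $W\sim\tau^{(d-4)/2}=\tau^{\kappa-3/2}$.

In each case $\widehat f$ has compact support away from the origin.
\end{proof}

Let $\varepsilon=\varepsilon_0/4$. Fix a Schwartz function $w\ge0$ on $\R$ with $w\ge1$ on $[-1,1]$ and $\widehat w$ supported in $[-\varepsilon,\varepsilon]$. For a grid interval $I$ with left endpoint $t_I$, put $w_I(t)=w((t-t_I)/|I|)$. Then $w_I\ge\one_I$ and $\sum_{|I|=\ell}w_I\lesssim1$. We set $c_I=0$ for grid intervals not in the given list.

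\subsubsection{The case $\kappa<1$}
Let $g=\sum_\ell g_\ell$, where $g_\ell=\ell^{-\kappa/2}\sum_{|I|=\ell}c_Iw_I$. Then $g\ge G$, and the Cauchy--Schwarz inequality gives
\[
\|g_\ell\|_2^2\lesssim\ell^{1-\kappa}\sum_{|I|=\ell}c_I^2 .
\]
If $\tau>0$ and $\widehat{g_\ell}(\tau)\ne0$, then $\tau\le\varepsilon/\ell$, so $\tau\in\Gamma$ and $\ell\tau_*\le2$. Since $\kappa<1$, we have $\sum_{\ell\tau_*\le2}(\ell\tau_*)^{1-\kappa}\lesssim1$. Another application of the Cauchy--Schwarz inequality gives
\[
\int_0^\infty|\widehat g(\tau)|^2\tau_*^{1-\kappa}\rd\tau\lesssim\sum_\ell\ell^{\kappa-1}\|g_\ell\|_2^2\lesssim\|c\|^2 .
\]
Put $v(t)=\frac2\pi\int_\delta^\infty e^{it\tau}\widehat g(\tau)\rd\tau$. As $g$ is real, $\operatorname{Re}v\to2g$ uniformly as $\delta\to0$. Since $G$ takes finitely many values, $|v|\ge G$ for small $\delta>0$. Lemma \ref{lem-trace}(a) gives the required $f$.

\subsubsection{The case $\kappa\ge1$}
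Now the last summation over $\ell$ is not available. Instead we place each scale on its own plane wave, and use the variable $z$ to align the phases. Put
\[
\eta_\ell=\tfrac12\varepsilon_0(\varepsilon/\ell)^h,\qquad Q_\ell=[\varepsilon/\ell,3\varepsilon/\ell]\times[0,2\eta_\ell].
\]
Each $Q_\ell$ lies in the region of Lemma \ref{lem-trace}(b), and $\tau_*\sim1/\ell$ on it. Splitting $G$ again into boundedly many parts, we may assume that its scales $\ell_1>\dots>\ell_n$ satisfy $\ell_i\ge4\ell_{i+1}$ and $\eta_{\ell_{i+1}}\ge100\eta_{\ell_i}$. In particular, the rectangles $Q_{\ell_i}$ are disjoint. From now on $\ell$ runs over these scales.

We assign a number $z_I$ to every grid interval of one of these lengths, starting with the longest. If $|I|=\ell_i$, let $I^+$ be the grid interval of length $\ell_{i-1}$ containing $I$; for $i=1$ read $z_{I^+}=0$. Choose $z_I$ so that
\[
|z_I-z_{I^+}|\le\pi/\eta_{\ell_i},\qquad2\varepsilon t_I/\ell_i+\eta_{\ell_i}z_I\in2\pi\Z .
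\]
Define $z(t)=z_J$, where $J\ni t$ is the grid interval of length $\ell_n$. If $t\in I$ and $|I|=\ell$, summing a geometric series gives
\begin{equation}\label{near}
\eta_\ell|z(t)-z_I|\le\pi/99 .
\end{equation}
Hence $2\varepsilon t/\ell+\eta_\ell z(t)$ is within $2\varepsilon+\pi/99<\pi/3$ of $2\pi\Z$, for every $t$ and every $\ell$. Now put
\[
B_\ell(t,z)=\ell^{-\kappa/2}\sum_{|I|=\ell}c_Iw_I(t)\,w(\eta_\ell(z-z_I)),\qquad
v=2\sum_\ell e^{i(2\varepsilon t/\ell+\eta_\ell z)}B_\ell .
\]
Every term of $B_\ell$ is nonnegative. So the alignment of phases and \eqref{near} give
\[
\operatorname{Re}v(t,z(t))\ge\sum_\ell B_\ell(t,z(t))\ge G(t),\qquad t\in\R .
\]
The $\ell$th term of $v$ has Fourier support in $Q_\ell$. By the Cauchy--Schwarz inequality and $\sum_{|I|=\ell}w_I\lesssim1$,
\[
\|B_\ell\|_2^2\lesssim\ell^{-\kappa}\sum_{|I|=\ell}c_I^2\iint w_I(t)\,w(\eta_\ell(z-z_I))^2\rd t\rd z\lesssim\ell^{1+h-\kappa}\sum_{|I|=\ell}c_I^2 .
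\]
As the $Q_\ell$ are disjoint, $\iint|\widehat v|^2\tau_*^{1+h-\kappa}\lesssim\|c\|^2$. Lemma \ref{lem-trace}(b) now completes the proof of Proposition \ref{prop-env}.

\subsection{Proof of Theorem \ref{thm-sob}(i)}\label{sec-excl}
Fix an interval $I$ with $\mu(I)>0$. We may assume that it is centered at $0$. Constants in this subsection may depend on $I$. Let $f_j$ be the functions constructed in Lemma \ref{lem-knapp}; their Fourier supports are disjoint.

If $a>\beta$, then \eqref{mk} is unbounded as $j\to\infty$. If $X=\dot H^s$ and $a<0$, it is unbounded as $j\to-\infty$. In both cases Lemma \ref{lem-knapp} shows that \eqref{str} fails.

Two cases remain, both with $r=\infty$. If $X=\dot H^s$ and $a=0$, take $j$ large and negative, and $x(t)=0$. If $\gamma=1$ and $a=\sigma$, take $j$ large and positive, and $x(t)=-te_1$. In both cases $m(2^j)^2k_j(|I|)\sim1$. Moreover, for $t\in I$ the phase $x(t)\cdot\xi+t|\xi|^\gamma$ is at most $1$ in modulus on the support of $\widehat{f_j}$. Hence
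\[
\operatorname{Re}U_tm(D)f_j(x(t))\gtrsim1,\qquad t\in I .
\]
A sum $f$ of $n$ such functions has $\|f\|_2=\sqrt n$ and $\cN f\gtrsim n$ on $I$. So \eqref{str} fails.

\section{Singular times}\label{sec-sing}

In this section we prove Theorem \ref{thm-sing}. For $f\in H^s$, the quantity $\|U_tf\|_r\in[0,\infty]$ is the supremum of $|\langle U_tf,g\rangle|$ over Schwartz functions with $\|g\|_{r'}\le1$. It is therefore lower semicontinuous in $(t,f)\in\R\times H^s$. Since $\cD$ is dense in $H^s$, Fatou's lemma extends \eqref{str} to all $f\in H^s$. Clearly (ii) implies (i).

\subsection{Proof that (i) implies (iii)}
Suppose that (iii) fails. If $r<\infty$, some compact subset of $E$ has positive $a$-dimensional Hausdorff measure. By Frostman's lemma \cite[Theorem 8.8]{Mat}, it carries a finite measure with $\mu(I)\lesssim|I|^a$, and so $\cA_{2,r}(\mu,k)<\infty$. If $r=\infty$, there is a measure with compact support in $E$ and $\cA_{1,\infty}(\mu,k)^2=\cE(\mu)<\infty$. In either case Theorem \ref{thm-sob} shows that every $f\in H^s$ has $U_tf\in L^r$ for $\mu$-almost every $t$. So (i) fails.

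\subsection{Proof that (iii) implies (ii)}
By Baire's theorem we may assume that $E$ is compact and nonempty. We claim that there are $f\in\cD$ of arbitrarily small $H^s$ norm with $\|U_tf\|_r\ge1$ on $E$.

Granting this, consider the sets
\[
\{f\in H^s:\|U_tf\|_r>n\text{ for all }t\in E\},\qquad n\ge1 .
\]
They are open, by lower semicontinuity and compactness. They are dense, because $\|U_tf_0\|_r$ is bounded for $f_0\in\cD$, and we may add to $f_0$ a large multiple of a function from the claim. Their intersection gives (ii).

By Proposition \ref{prop-env}, the claim follows if we find $c$ with $\|c\|$ arbitrarily small and $G\ge1$ on $E$. If $r<\infty$, cover $E$ by finitely many open intervals of length less than $1$ with $\sum|I|^a$ small, and take $c_I=|I|^{a/2}$.

If $r=\infty$, we use a discrete form of the classical equilibrium measure. Fix a grid, and for $n\ge1$ let $\nu_n$ minimize
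\[
\sum_{2^{-n}\le|I|<1}|I|^{-a}\nu(I)^2
\]
among probability measures on $E$. A minimizer exists, because the sum depends only on the masses of the finitely many grid intervals of length $2^{-n}$ that meet $E$. Let $e_n>0$ be the minimum. Differentiating along the segment from $\nu_n$ to the point mass at $t\in E$ gives
\[
\sum_{2^{-n}\le|I|<1}|I|^{-a}\nu_n(I)\one_I(t)\ge e_n .
\]
Thus $c_I=|I|^{-a/2}\nu_n(I)/e_n$, for $2^{-n}\le|I|<1$, satisfies $G\ge1$ on $E$ and $\|c\|^2=1/e_n$.

It remains to see that $(e_n)$ is unbounded. By \eqref{adj}, for $n\ge n_0$,
\[
\iint\max\{|t-t'|,2^{-n_0}\}^{-a}\rd\nu_n(t)\rd\nu_n(t')\lesssim1+e_n .
\]
If $(e_n)$ were bounded, we could pass to a weak limit $\nu$ of a subsequence and then let $n_0\to\infty$. This would give a probability measure on $E$ with $\iint|t-t'|^{-a}\rd\nu\rd\nu<\infty$, contrary to (iii). The proof is complete.

\end{document}
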